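\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainquestion}{Main Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Per}{Per}

\title[Equidecomposability in small denominator]{Ehrhart-equivalent polytopes of denominator at most three are equidecomposable}
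\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimensions $d$ and denominators $N$ for which any two $d$-polytopes with vertices in $\frac1N\Z^d$ and equal Ehrhart functions are $\GL_d(\Z)$-equidecomposable. For $d\ge2$ this happens exactly if $N\le 3$, or if $N=4$ and $d\ne3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The two triangular bipyramids
\begin{equation}\label{eq:bipyramids}
P=\frac14\conv\left[\begin{smallmatrix}2&3&2&2&3\\0&0&1&0&1\\2&2&2&3&-1\end{smallmatrix}\right]
\quad\text{and}\quad
P'=\frac14\conv\left[\begin{smallmatrix}2&3&2&2&4\\2&2&3&2&3\\0&0&0&1&1\end{smallmatrix}\right]
\end{equation}
satisfy $|kP\cap\Z^3|=|kP'\cap\Z^3|$ for all positive integers $k$. One would like to explain this by cutting $P$ into pieces that lattice preserving maps reassemble into $P'$. This becomes possible once the same suitable set $Z$ is added to both polytopes, but it is impossible without $Z$. The obstruction sits at points that $P$ and $P'$ do not contain: neither has a point of denominator three, and every $Z$ that works has such a point in its closure.

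We show that this failure is an accident of dimension three and denominator four. For denominator four in any other dimension, and for smaller denominators in all dimensions, equal lattice point counts always come from cutting and reassembling.

\subsection{Framework}
The \emph{denominator} $\den(x)$ of $x\in\Q^d$ is the least positive integer $n$ with $nx\in\Z^d$. A polytope is \emph{$N$-integral} if its vertices lie in $\frac1N\Z^d$, and its \emph{denominator} is the least such $N$. Two polytopes are \emph{Ehrhart-equivalent} if they have the same Ehrhart function $k\mapsto|kP\cap\Z^d|$. For an $N$-integral polytope this is a quasipolynomial of period $N$ and degree $\dim P$~\cite{Ehrhart}.

All polytopes, cones and affine subspaces in this paper are rational. A \emph{polyhedral set} is a finite union of relatively open simplices. We write $\Gamma=\GL_d(\Z)\ltimes\Z^d$.

\begin{definition}
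Polyhedral sets $X,Y\subset\R^d$ are \emph{equidecomposable}, in symbols $X\sim Y$, if $X=\bigsqcup S_i$ and $Y=\bigsqcup\gamma_iS_i$ for finitely many relatively open simplices $S_i$ and maps $\gamma_i\in\Gamma$.
\end{definition}

Equidecomposable polytopes are Ehrhart-equivalent. Haase and McAllister asked about the converse, and proved it up to a dilation~\cite[Question~4.1, Proposition~4.3]{HM}. It holds for lattice polygons~\cite{Greenberg}. Erbe, Haase and Santos~\cite{EHS} proved it for lattice $3$-polytopes, and Liu, Tang and Tao~\cite{LTT} recently did so for lattice polytopes of every dimension. On the other hand, it fails for triangles~\cite{TW} and for intervals~\cite{EHS} of denominator five. This leaves the following problem.

\begin{mainquestion}
For which $d$ and $N$ are all Ehrhart-equivalent $N$-integral $d$-polytopes equidecomposable?
\end{mainquestion}

\subsection{Result and structure of proof}
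The next two theorems answer this for all $d\ge 2$. Remark~\ref{rem:intervals} completes the case $d=1$.

\begin{theorem}\label{thm:main}
Let $P,P'\subset\R^m$ be Ehrhart-equivalent polytopes of dimension $d$. Suppose that their denominators are at most $4$, and at most $3$ if $d=3$. Then $P$ and $P'$ are equidecomposable.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and $N\ge5$, or let $(d,N)=(3,4)$. Then there are Ehrhart-equivalent $d$-polytopes of denominator $N$ in $\R^d$ that are not equidecomposable.
\end{theorem}

The two denominators in Theorem~\ref{thm:main} may differ. As in~\cite{LTT}, and in contrast to the half-unimodular pieces of~\cite{EHS}, we do not bound the denominators of the pieces.

In Section~\ref{sec:simplices} we express $P$ and $P'$ as signed sums of simplices with independent Ehrhart functions. This gives $P\sqcup Z\sim P'\sqcup Z$ for some $Z$. For lattice polytopes one can now cancel $Z$, which is the plan of~\cite{LTT}. By~\eqref{eq:bipyramids}, cancellation is false for rational polytopes. We prove in Section~\ref{sec:cancel} that it is valid if $Z$ stays away from the points whose denominators do not occur in $P$. These denominators are studied in Section~\ref{sec:missing}. The main work, in Section~\ref{sec:germs}, is to free $Z$ of such points. Section~\ref{sec:examples} proves Theorem~\ref{thm:sharp}, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

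\section{Classification of regular simplices of small denominator}\label{sec:simplices}

Let $\Lambda=\Z^{d+1}$ and call the last coordinate $h$ the \emph{height}. Then $\Gamma$ is the group of automorphisms of $\Lambda$ that preserve $h$. A point $x\in\Q^d$ corresponds to the primitive vector $\tilde x=\den(x)(x,1)$.

Let $v_0,\dots,v_k$ be the primitive vectors of the vertices of a simplex. Its \emph{box points} are the vectors $\sum\mu_iv_i\in\Lambda$ with $0\le\mu_i<1$, and their number is its \emph{multiplicity}. The \emph{complement} of a box point is $\sum_{\mu_i>0}(1-\mu_i)v_i$. A simplex is \emph{regular} if its multiplicity is one, and its \emph{type} is then the list $(a_0,\dots,a_k)$ of heights of the $v_i$. Its relative interior has Ehrhart series $\prod t^{a_i}/(1-t^{a_i})$. Moreover, for any ordering of the vertices,
\begin{equation}\label{eq:dens}
\text{it contains points of all denominators } a_0+\textstyle\sum_{i\ge1} m_ia_i,\quad m_i\in\Z_{\ge0}.
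\end{equation}

The \emph{index} of an affine subspace is the greatest common divisor $e$ of the denominators of its rational points. A \emph{chart} is an affine identification of the subspace with $\R^k$ under which the points of denominator $e$ become $\Z^k$. It divides all denominators by $e$.

\begin{lemma}\label{lem:orbits}
Two ordered regular $k$-simplices of the same type $(a_0,\dots,a_k)$ are $\Gamma$-equivalent if $g=\gcd(a_0,\dots,a_k)\le4$, or if $k\le d-2$.
\end{lemma}

\begin{proof}
If $k=d$, map one basis to the other. Otherwise complete the $v_i$ to a basis whose new vectors have heights $(a,0,\dots,0)$, so that $\gcd(a,g)=1$. It suffices to achieve $a=1$. If $g\le4$ this is possible because $a\equiv\pm1 \pmod g$. If there are two new vectors, change the second height to $g$ and run Euclid's algorithm.
\end{proof}

Let $\cC$ be the group generated by the indicator functions of all polytopes in $\R^d$, and $\cA_N$ the subgroup generated by the $N$-integral ones. For a $\Gamma$-module $B$ we say that $f\equiv f'$ \emph{in $B$} if $f-f'$ is a sum of terms $\gamma b-b$ with $\gamma\in\Gamma$ and $b\in B$.

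The next proposition extends a theorem of Betke and Kneser on lattice polytopes~\cite{BK}. For $N=2$ the normal forms in its proof are the half-unimodular simplices used in~\cite{EHS}.

\begin{proposition}\label{prop:stable}
Let $N\in\{2,3,4\}$. If $f\in\cA_N$ has Ehrhart function zero, then $f\equiv0$ in $\cA_N$.
\end{proposition}

\begin{proof}
We first show that regular $N$-integral simplices generate $\cA_N$. Let $S$ be an $N$-integral simplex with a box point $\sum\mu_iv_i\neq0$. Subtract the $v_i$ with $\mu_i>0$ one after the other. At some step the height drops from $a>0$ to $a-s\le0$, where $s\mid N$. Since $N\le4$, either $a\mid N$ or $a-s=-1$. Changing sign in the second case, we find $w=\sum\nu_iv_i\in\Lambda$ with all $|\nu_i|<1$ whose height is a positive divisor of $N$.

For $\nu_i\ne0$ let $S_i$ be obtained from $S$ by replacing $v_i$ with $w$. It is $N$-integral and has smaller multiplicity. The vertices of $S$ and the point given by $w$ have a unique affine dependence. Comparing the two resulting triangulations of their convex hull gives $\one_S=\sum\operatorname{sign}(\nu_i)\one_{S_i}$ up to $N$-integral simplices of lower dimension, as in~\cite{Barvinok}. Induction on dimension and multiplicity proves the claim.

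Now subdivide stellarly, at the sum of the primitive vectors, all faces of type $(1,1)$ if $N$ is even, then of type $(2,2)$ if $N=4$, and of type $(1,1,1)$ if $N=3$. This writes $f$ as a combination of relatively open regular simplices. Apart from entries $N$, their types contain at most two $1$'s if $N=3$, and at most one copy of each proper divisor of $N$ if $N$ is even. Such a type is determined by its sum, which is the order of its Ehrhart series at $t=0$. So these series are linearly independent, and each type has total coefficient zero in $f$. Lemma~\ref{lem:orbits} finishes the proof.
\end{proof}

We also need the relations among regular simplices. A \emph{regular cone} in a lattice is a relatively open cone $\cone(v_1,\dots,v_k)$, $k\ge0$, generated by part of a basis. A \emph{star relation} is the relation among indicator functions expressing
\[
\cone(v,w,\dots)=\cone(v,v+w,\dots)\sqcup\cone(v+w,w,\dots)\sqcup\cone(v+w,\dots).
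\]

\begin{lemma}\label{lem:stars}
Every integer linear relation among the indicator functions of regular cones $\sigma_i$ is an integer combination of star relations inside $\bigcup\overline{\sigma_i}$.
\end{lemma}

\begin{proof}
Take a regular fan that subdivides all the $\overline{\sigma_i}$. It suffices to show that, modulo star relations, $\sigma_i$ is the sum of the cones of this fan that it contains. By the weak factorization theorem~\cite{Morelli,Wlodarczyk,AMR}, two regular fans with the same support are connected by stellar subdivisions at sums $s=v_1+\dots+v_k$ of the generators of a cone, and their inverses. For $k\ge3$, subdividing at $s$ and then at $v_1+v_2$ gives the same fan as subdividing at $v_1+v_2$ and then at $s$, which by then is a sum of $k-1$ generators. So moves with $k=2$ suffice.
\end{proof}

\section{Finding the missing denominators}\label{sec:missing}

In Sections~\ref{sec:missing}--\ref{sec:germs} we assume $d\ge2$. For a $d$-polytope $P\subset\R^d$ let $F$ be the set of positive integers that are not the denominator of a point of $P$. It is finite, because every open ball contains points of all large denominators. By M\"obius inversion it depends only on the Ehrhart function. Points of $\Q^d$ with denominator in $F$ are \emph{forbidden}, and $\cC_F\subset\cC$ consists of the functions that vanish near every forbidden point.

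An $N$-integral simplex is \emph{empty} if its vertices are its only points in $\frac1N\Z^d$.

\begin{lemma}\label{lem:missing}
Let $P$ be $N$-integral with $N\in\{2,3,4\}$.
\begin{enumerate}
\item $F$ contains no multiple of $N$.
\item Let $d=3$. If $N=2$ then $F\subset\{1\}$. If $N=3$ then $F\subset\{1,2,4,5,7,8,10\}$.
\item Let $d=N=4$. The even elements of $F$ are among $2,6,10$. If $6\in F$ then $2\in F$. If $10\in F$ then $6\in F$, and $P$ is unique up to $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subset P$ be an empty $d$-simplex and $p$ the prime dividing $N$. A $2$-face of $NS$ is unimodular, so its vertices are affinely independent modulo $p$, and two of them are linearly independent modulo $p$. Thus $S$ has a regular edge of type $(N,N)$, with primitive vectors $v,v'$. Now~\eqref{eq:dens} gives (1).

Represent all vertices of $S$ by vectors of height $N$. Their half-open parallelepiped contains a lattice vector of height $1$ modulo $N$. This vector or its complement gives a point of $S$ whose denominator is prime to $N$ and at most $N(d+1)/2$.

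Let $N=d=3$. Among the points $w\in S$ of denominator $a\in\{1,2,4,5\}$ choose one for which the triangle given by $v,v',\tilde w$ has least multiplicity. If there were a non-zero box point, it or its complement would have height at most $5$. It would give a point of $S$ that is not a vertex, hence not of denominator $3$, contradicting minimality. So the triangle is regular of type $(3,3,a)$, and~\eqref{eq:dens} gives (2) for $N=3$.

Let $N=2$, let $b\le d+1$ be the least odd denominator in $P$, and let $S$ contain a point $w$ of denominator $b$. Again choose $w$ to minimize the multiplicity. The heights of a non-zero box point and its complement would have an odd sum, at most $b+4$. The even one is at least $4$ since $S$ is empty, so the odd one contradicts minimality. Hence $P$ contains a regular triangle of type $(2,2,b)$. This completes (2).

For (3) apply the last paragraph to $2P$, that is, to the cone over $P$ and the sublattice of vectors of even height. For $j\ge1$ the vectors $\tilde w+jv$ and $\tilde w+(j-1)v+v'$ are primitive in this sublattice. Their difference is not in $2\Lambda$, so one of them is primitive in $\Lambda$. Thus $2b+4j\notin F$, where $b\le5$. Together with (1) this proves the first claim. If $2\notin F$ then $b=1$, which proves the second.

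Finally let $10\in F$. Then $b=5$, so the cone over $P$ has no vectors of height $2$ or $6$. All its vectors of height $10$ lie in $2\Lambda$, so by convexity there is at most one. In an empty $4$-simplex of $P$, a quarter of the box points have height $2$ modulo $4$. Each of them has height at least $10$, and so does its complement. Hence it has height exactly $10$ and is interior. It follows that $P$ is a single simplex of multiplicity four, that this box point is $\frac12\sum v_i$, and that $\Lambda$ is generated by the $v_i$ and $\frac14\sum v_i$.
\end{proof}

Polygons can be handled directly. The \emph{weight} of an empty $N$-integral triangle in $\R^2$ is the triple $(a_0,a_1,a_2)$ of barycentric coordinates of the origin, taken modulo $N$. It determines the triangle up to $\Gamma$, because $\Lambda$ is generated by the three vertex vectors $v_i$ of height $N$ and by $\frac1N\sum a_iv_i$. This classification is due to Turner and Wu~\cite{TW}. The table lists all weights for $N=3,4$, some regular triangles inside (spanned by vertices and box points), and the denominators that~\eqref{eq:dens} does not then provide.
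\[
\begin{array}{c|c|l|l}
N&\text{weight}&\text{contains types}&\text{misses at most}\\\hline
3&(1,0,0)&(1,3,3)&2\\
3&(2,2,0)&(2,3,3)&1,4\\
3&(2,1,1)&(3,3,4),\ (3,3,5)&1,2\\\hline
4&(1,0,0)&(1,4,4)&2,3\\
4&(2,2,1)&(2,4,5)&1,3\\
4&(3,1,1)&(4,5,6),\ (4,4,7)&1,2,3\\
4&(3,2,0)&(2,3,4)&1\\
4&(3,3,3)&(3,4,4)&1,2,5,6,9
\end{array}
\]

\begin{proposition}\label{prop:polygons}
Let $P,P'\subset\R^2$ be Ehrhart-equivalent polygons of denominators at most $4$ with $F\not\subset\{1,2\}$. Then $\one_P\equiv\one_{P'}$ in $\cC_F$.
\end{proposition}

\begin{proof}
We claim that $P$ and $P'$ have triangulations into empty triangles of one and the same weight. If $4\in F$, both are $3$-integral and only $(2,2,0)$ can occur. Otherwise the table shows that both are $4$-integral. If $F$ has an element greater than $4$, only $(3,3,3)$ can occur.

Suppose $3\in F$. The possible weights are $(1,0,0)$, $(2,2,1)$ and $(3,1,1)$, and the least denominator of a vertex is $1$, $2$ and $4$, respectively. So the claim is clear unless $P$ has a point $u$ of denominator at most $2$. Label the edge opposite to the $i$-th vertex of a triangle by $1$, $-1$ or $0$ according as $a_i$ is $1$, $3$ or even. The labels of each triangle add up to $1$. An edge gets opposite labels from its two sides, and label $0$ if its line passes through $u$. Hence a triangle spanned by $u$ and an empty boundary segment of $P$ consists of a single empty triangle. So we can triangulate $P$ from $u$, and $P'$ from a point of the same denominator. This proves the claim.

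The areas agree, so the open triangles cancel in $\cC_F$. The orbits of points and of open empty segments are distinguished by their least denominators. These are $1,3$ and $2,4,6$ for $N=3$, and $1,2,4$ and $3,5,6,8$ for $N=4$. Their Ehrhart series are therefore independent, and they cancel too.
\end{proof}

\section{Cancelling a common summand}\label{sec:cancel}

Write $X+Y$ for a disjoint union of integer translates of $X$ and $Y$, and $X\preceq Y$ if $X$ is equidecomposable with a subset of $Y$. Let $\Gamma_x$ be the stabilizer of $x$.

\begin{lemma}\label{lem:squeeze}
Let $K$ be a non-empty open cone with apex $x\in\Q^d$. Then $\R^d\setminus\{x\}$ can be cut into finitely many cones that elements of $\Gamma_x$ map to disjoint subsets of $K$.
\end{lemma}

\begin{proof}
Take $x$ as the origin, and choose non-parallel integer directions $u_1,u_2$ in $K$. Cut so finely that on the closure of each piece, except at the apex, some integer functional $\phi$ vanishing on one of the $u_j$ is positive. For multiples $k$ of $\den(x)$ the map $v\mapsto v+k\phi(v)u_j$ lies in $\Gamma_x$. As $k\to\infty$, the image of the closed piece converges to the ray through $u_j$ without containing it. Choose $k$ for one piece after the other, so large that the image lies in $K$ and misses both rays and all earlier images.
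\end{proof}

Call a finite union of $d$-polytopes \emph{rich} if it has points of all denominators not in $F$. The use of two families of shears in the next proof is taken from~\cite[Lemma~4.1]{LTT}.

\begin{lemma}\label{lem:embed}
Let $X,Y$ be polyhedral sets with $\one_X\in\cC_F$ and $\vol Y>2^{d+1}\vol X$, and let $D$ be rich. Then $X\preceq Y+D+E$ for a finite set $E\subset\Q^d$.
\end{lemma}

\begin{proof}
Cut $X$ along a grid of small mesh $\varepsilon$. To each closed grid cube $C$ meeting $X$ assign two open cubes $J_1,J_2\subset Y$ of side $2\varepsilon$, all these being disjoint. Choose non-parallel primitive vectors $u_1,u_2$ and open intervals $I_1,I_2$ with rational endpoints such that $C+I_ju_j\subset J_j$.

If $\phi$ is an integer affine function that is constant in direction $u_j$, then $x\mapsto x+\phi(x)u_j$ lies in $\Gamma$. For fixed $x$ the values $\phi(x)$ form a subgroup of $\R$. It meets $I_j$ unless the projection of $x$ along $u_j$ is rational of bounded denominator. So, apart from finitely many rational \emph{exceptional} points, every $x\in C$ has $\phi(x)\in I_j$ for some pair $(j,\phi)$.

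Remove small open cubes around the exceptional points. By compactness a finite list of pairs suffices for the rest of $C$. Apply to each point the first suitable shear in the list. This is injective, since among the points sent to $J_j$ the displacement is constant on lines parallel to $u_j$.

An exceptional point in $\overline X$ is not forbidden, so by Lemma~\ref{lem:orbits} it is equivalent to a point of $D$. Give each such point its own small open cone in $D$ with an equivalent apex. If the removed cubes are small enough, Lemma~\ref{lem:squeeze} places them in these cones, except for their centers.
\end{proof}

\begin{proposition}\label{prop:cancel}
Let $P,P'\subset\R^d$ be $d$-polytopes with the same set $F$. Then $P\sim P'$ if and only if $\one_P\equiv\one_{P'}$ in $\cC_F$.
\end{proposition}

\begin{proof}
Necessity is clear. Conversely, write $\one_P+\sum\one_{S_i}=\one_{P'}+\sum\one_{\gamma_iS_i}$ with $\one_{S_i}\in\cC_F$. This gives $P+Z\sim P'+Z$ with $\one_Z\in\cC_F$.

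If $p\in P$ and $p'\in P'$ have the same denominator, Lemmas~\ref{lem:orbits} and~\ref{lem:squeeze} give a $\gamma$ with $\gamma p=p'$ such that $P\cap\gamma^{-1}P'$ is $d$-dimensional. So there are arbitrarily small equivalent $d$-polytopes at $p$ in $P$ and at $p'$ in $P'$. Choose one such pair, and then a further pair, disjoint from the earlier ones, for each of the finitely many denominators outside $F$ that are still absent. We obtain $P\sim P_0+D$ and $P'\sim P_0'+D$ with $D$ rich and of arbitrarily small volume.

Following Zylev~\cite{Zylev}, cut $Z$ into parts of small volume and cancel them one at a time. In each step we have $A+D+Z_1\sim B+D+Z_1$ with $\vol A\ge\vol P_0$, and we may assume $\vol P_0>(2^{d+1}+1)\vol(D+Z_1)$. Let $Y$ be the part of $A$ that is mapped into $B$, and $X$ the part of $D+Z_1$ that is mapped into $D+Z_1$. Then
\[
A\sim Y+A_1,\qquad B\sim Y+B_1,\qquad A_1+X\sim D+Z_1\sim B_1+X.
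\]
By Lemma~\ref{lem:embed}, $Y+D+E\sim X+W$ for some $W$ and a finite set $E$. Hence
\[
A+D+E\sim A_1+X+W\sim B_1+X+W\sim B+D+E .
\]
A single point is cancelled by sending its preimage directly to its image. So $A+D\sim B+D$.
\end{proof}

\section{Removing germs at forbidden points}\label{sec:germs}

\subsection{The obstruction}
We use basic group homology~\cite{Brown}. For a $G$-module $M$, we write $M_G$ for the coinvariants. The group $H_1(G,M)$ consists of the chains $\sum\gamma_i\otimes c_i$ whose boundary $\sum(\gamma_ic_i-c_i)$ vanishes, modulo the chains $\gamma\gamma'\otimes c-\gamma\otimes\gamma'c-\gamma'\otimes c$. If $\gamma c=c$, let $[\gamma,c]$ be the class of $\gamma\otimes c$. It is additive in both arguments, and $[g\gamma g^{-1},gc]=[\gamma,c]$.

A \emph{lattice of level $n$} is a lattice $L$ with a surjection $\chi\colon L\to\Z/n$. Let $G=G(L)$ be the group of its automorphisms preserving $\chi$. Let $M=M(L)$ be the group generated by indicator functions of cones in $L\otimes\R$, and $M^+$ the subgroup generated by the functions that are translation invariant along some line.

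For a point $x$ of denominator $n$, the lattice $L_x=\Lambda/\Z\tilde x$ with $\chi=h\bmod n$ has level $n$. We have $G(L_x)=\Gamma_x$, and $M(L_x)$ is the group of germs at $x$ of functions in $\cC$. The integer directions $\Z^d$ are identified with $\ker\chi$. There is an exact sequence
\[
0\to\cC_F\to\cC\to\bigoplus_{x\text{ forbidden}}M(L_x)\to0 .
\]

Let $\xi=\sum\gamma_i\otimes f_i$ be a chain with $f_i\in\cC$ whose boundary $f$ lies in $\cC_F$. For $n\in F$, its germs at the points of denominator $n$ form a cycle. These points are a single orbit $\Gamma x$, so Shapiro's lemma gives a class $\xi_n\in H_1(\Gamma_x,M(L_x))$. The connecting homomorphism sends $\sum_n\xi_n$ to the class of $f$ in $(\cC_F)_\Gamma$.

Let $\Per\subset H_1(G,M)$ be generated by the classes $[\gamma,c]$ for which $\gamma$ has finite order on the linear span of the support of $c$. Such a germ $c$ has a $\gamma$-invariant representative of small support: cut it off with a $\gamma$-invariant polytope in that span. So the connecting homomorphism kills $\Per$, and we conclude:
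\begin{equation}\label{eq:criterion}
\text{if $\xi_n\in\Per$ for all $n\in F$, then $f\equiv0$ in $\cC_F$.}
\end{equation}

\subsection{Levels one and two}
We encode cones by symbols similar to those of~\cite{KPT}.

\begin{lemma}\label{lem:small}
Let $L$ have level $n\le2$ and rank $m\ge1$.
\begin{enumerate}
\item $H_1(G,M)$ is generated by classes $[\gamma,\one_\sigma]$ with $\sigma$ a regular cone. In particular it equals $\Per$.
\item If $m>n$, then $M^+\to M_G$ is onto.
\item If $m=n$, its cokernel is $\Z$ for $n=1$, generated by a ray, and $\Z/2$ for $n=2$, generated by a regular cone with one even and one odd generator.
\item If $n=1$ or $m\ge4$, then $(M^+)_G\to M_G$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cE$ be the free abelian group on regular cones and $\cR$ the kernel of $\cE\to M$. By Shapiro's lemma, (1) follows once $\cR_G\to\cE_G$ is injective.

Write $r_a$ for each generator of a cone with $\chi=a$, and $z$ for each missing dimension. Orbits of regular cones correspond to monomials of degree $m$, except that $r_0^m$ does not occur if $n=2$. By Lemma~\ref{lem:stars}, star relations generate $\cR$. A star relation at generators with values $a,b$ has image $q_{ab}\mu$ in $\cE_G$, where $\mu$ is a monomial and
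\[
q_{ab}=r_ar_b-r_{a+b}(r_a+r_b+z).
\]
Its class in $\cR_G$ depends only on $a,b,\mu$, and we denote it by $Q_{ab}\mu$.

Two kinds of identities hold in $\cR_G$, whenever the cone being subdivided exists. Subdividing at two disjoint pairs of generators in either order gives $Q_{ab}q_{cd}\mu=Q_{cd}q_{ab}\mu$. Next, by the proof of Lemma~\ref{lem:stars}, the stellar subdivision at the sum of three generators has class
\begin{equation}\label{eq:triple}
\bigl(Q_{ab}(r_c-r_{a+b+c})+Q_{a+b,c}(r_a+r_b+z)\bigr)\mu ,
\end{equation}
so this expression is symmetric in $a,b,c$.

It suffices to see that these identities generate all syzygies of the polynomials $q_{ab}$. For $n=1$ there are none. For $n=2$ put $\eta=2r_0+z$ and $\lambda=r_1-r_0$. Then
\[
q_{00}=r_0^2-\eta r_0,\qquad q_{11}-q_{00}=\lambda^2,\qquad q_{01}-q_{00}=-\lambda(\lambda+\eta).
\]
The first polynomial is monic in $r_0$, so it is a non-zero divisor modulo the other two. Hence the syzygies are generated by $Q_{00}q_{1b}-Q_{1b}q_{00}$ for $b=0,1$, and by
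\[
(Q_{01}-Q_{00})\lambda+(Q_{11}-Q_{00})(\lambda+\eta).
\]
The latter is the difference of~\eqref{eq:triple} for $(0,1,1)$ and $(1,1,0)$. In all cases the cone being subdivided has an odd generator, so it exists. This proves (1).

For $n=2$ and $m\ge2$ we now see that $M_G$ is the part of degree $m$ of
\[
\Z[r_0,\eta,\lambda]/(r_0^2-\eta r_0,\ \lambda^2,\ \lambda\eta),
\]
because adjoining the missing monomial $r_0^m$ together with the missing relation $q_{00}r_0^{m-2}$ changes nothing. For $n=1$ the same holds for all $m$, without $\lambda$. A line contributes the factor $\eta$ or $\eta+2\lambda$. If $n=1$ or $m\ge3$, then $M_G$ is generated by $\eta^m$ and $r_0\eta^{m-1}$, the classes of the whole space and of an open half-space. This gives (2), and (3) for $n=1$. If $m=n=2$, then $M_G$ has basis $\eta^2,\eta r_0,\lambda r_0$, and the image of $M^+$ is spanned by $\eta^2,\eta r_0,2\lambda r_0$. As $r_0r_1=\eta r_0+\lambda r_0$, this gives (3).

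For (4), the lines $\ell$ with $\chi(\ell)=0$ form one orbit. By the previous paragraph applied to $L/\ell$, the functions invariant along them contribute two generators to $(M^+)_G$: the whole space and an open half-space. The other lines also contribute only the whole space and half-spaces, and these are invariant along a line of the first kind. The two generators are independent in $M_G$, as the value at the origin and the Euler characteristic show.
\end{proof}

\subsection{Germs that are invariant along a line}
Now let $L$ have rank $d$ and level $n\ge3$. All sublattices below are saturated. A sublattice $W$ has \emph{index} $i\mid n$ if $\chi(W)=i\Z/n\Z$. For $L=L_x$ this is the index of the corresponding affine subspace through $x$. The quotient $L/W$ has level $i$, and $M_W=M(L/W)$ is the group of functions in $M$ that are invariant along $W$. Let $K_W=\{\gamma\in G:(\gamma-\id)L\subset W\}$. It acts trivially on $M_W$.

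Each automorphism of $W$ preserving $\chi$ extends to an element of $K_W$, by the identity on a complement. Each element of $G(L/W)$ lifts to an element of $G$ fixing $W$ pointwise: lift it on a basis of a complement, and correct the values of $\chi$ by vectors of $W$.

\begin{proposition}\label{prop:lines}
Let $e\in\{1,2\}$ divide $n$, and let $T$ be the sum of the $M_W$ over all $W$ of index dividing $e$. Let $I$ be the image of $H_1(G,T)$ in $H_1(G,M)/\Per$.
\begin{enumerate}
\item If $d\ge e+3$, then $I=0$.
\item Let $d=e+2$, with $n\in\{4,5,7,8,10\}$ if $e=1$ and $n=6$ if $e=2$. Then $I$ is generated by one class
\[
\sigma_\ell=[\,\id+v_1^*\otimes u,\ \one_{\cone(v_1,\dots,v_{d-1})}\,]
\]
for each orbit of lines $\ell$ of index $e$. Here $u$ generates $\ell\cap\ker\chi$, and $v_1,\dots,v_{d-1}$ is a basis of $L/\ell$, with parities $(0,0,1)$ if $e=2$. If $e=2$, then $2\sigma_\ell=0$ in $I$.
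\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Let $W$ have rank at least two, let $u\in W\cap\ker\chi$, and let the integer functional $\phi$ vanish on $W$. Then $\id+\phi\otimes u$ is a product of involutions in $K_W$.}

Choose a basis of $W$ with $\chi(w_j)=0$ for $j\ge2$, and let $n'$ be the order of $\chi(w_1)$. The primitive vectors $n'w_1+w_2,w_2,w_3,\dots$ generate $W\cap\ker\chi$. So we may assume that $\psi(u)=1$ for an integer functional $\psi$. Then our map is the product of $\id-2\psi\otimes u$ and $\id-(2\psi+\phi)\otimes u$.

\emph{Step 2. If $W$ has rank $k\ge2$ and index $i\mid e$, then $[\gamma,c]\in\Per$ for all $\gamma\in K_W$ and $c\in M_W$.}

By Step 1 this holds if $\gamma$ is the identity on $W$. So modulo $\Per$ the class depends only on $c$ and on the image of $\gamma$ in $G(W)$, where $W$ has level $n'=n/i$.

Let $k\ge3$. The group $G(W)$ is generated by the stabilizer of $w_1^*$ and the principal congruence subgroup of level $n'$ in $\SL_k(\Z)$. The former is generated by a sign change and by the elementary transvections $\id+w_l^*\otimes w_j$ with $j\ge2$. The latter is generated by the conjugates of the $n'$-th power of an elementary matrix~\cite{BLS,Mennicke}. Step 1 applies to each of these transvections, on the sublattice of rank $k-1$ that it fixes. So $K_W$ is generated by involutions.

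Let $k=2$ and $d-2>i$. By Lemma~\ref{lem:small}(2) for $L/W$, the function $c$ is a sum of functions in groups $M_{W'}$, with $W'\supset W$ of rank three, and of terms $gc'-c'$, with $g\in G$ fixing $W$ pointwise. The first kind was just treated. The second contributes $[g^{-1}\gamma g,c']-[\gamma,c']\in\Per$.

In the remaining case $k=2$ we are in (2), and $n'\le8$ or $n'=10$. We show that $G(W)$ is generated by elements of finite order. Its subgroup of determinant one is $\Gamma_1(n')$. This has genus zero~\cite{DS}, so it is generated by elements of finite order and stabilizers of lines. Let $v$ span a line, and let $v,v'$ be a basis. For our $n'$, either $2\chi(v)=0$ or $2\chi(v')=j\chi(v)$ for some $j$. Accordingly $(v,v')\mapsto(-v,v')$ or $(v,v')\mapsto(v,jv-v')$ lies in $G(W)$. So the stabilizer of the line in $G(W)$ is generated by its elements of determinant $-1$, and these are involutions.

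\emph{Step 3. The group $I$ is generated by the images of $H_1(G_\ell,M_\ell)$, where $\ell$ runs over the lines of index dividing $e$ and $G_\ell$ is the stabilizer.}

Call a line \emph{special} if it has a generator $w$ with $\chi(w)=e$. Every $W$ as in Step 2 contains one, spanned by some $jw_1+w_2$. Any such $w$ extends to a basis of $W$ with values $(e,0,\dots,0)$ if $i=e$, and $(2,1,0,\dots,0)$ if $i<e$. So $K_W$ is transitive on the special lines in $W$.

Suppose that $\sum c_j=0$ with $c_j\in M_{\ell_j}$ for distinct lines $\ell_j$. Passing to germs at a non-zero point of $\ell_1$ leaves $c_1$ unchanged, and shows that
\begin{equation}\label{eq:pairs}
c_1\in\textstyle\sum_{j>1}(M_{\ell_1}\cap M_{\ell_j}).
\end{equation}
Let $T_0$ be the image of $\bigoplus_{\ell\text{ special}}M_\ell\to M$. By~\eqref{eq:pairs} and induction, the kernel is generated by the differences of two copies of a function $c\in M_W$, placed at two special lines of a plane $W$. Such a difference is the image under the connecting map of a class $[\gamma,c]$ with $\gamma\in K_W$. So $H_1(G,T_0)$ is generated by classes from Step 2 and by $H_1(G_\ell,M_\ell)$ for a special $\ell$.

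The group $T_0$ contains all $M_W$ from Step 2. So~\eqref{eq:pairs} shows that $T/T_0$ is the direct sum of the groups $M(L/\ell)/M^+(L/\ell)$ over the non-special lines of index dividing $e$. For these lines Lemma~\ref{lem:small}(4) applies to $L/\ell$, since for $n=6$ all lines of index two are special. Hence the groups $H_1(G_\ell,M_\ell)$ generate $H_1(G,T/T_0)$, and Step 3 follows.

\emph{Step 4. The contribution of a line $\ell$.}
There is an exact sequence
\[
H_1(K_\ell,M_\ell)\to H_1(G_\ell,M_\ell)\to H_1(G(L/\ell),M_\ell)\to0 .
\]
Take a generator $[\gamma,\one_\sigma]$ of the last group as in Lemma~\ref{lem:small}(1). Lift the generators of $\sigma$ to $L$ so that those with equal values of $\chi$ keep equal values. Then $\gamma$ has a lift that fixes $\ell$ and permutes these vectors, and the lifted class is in $\Per$.

An element of $K_\ell$ that reverses $\ell$ is an involution. So we are left with the classes $\langle\phi,c\rangle=[\id+\phi\otimes u,c]$ for $\phi\in(L/\ell)^*$ and $c\in M(L/\ell)$. This pairing is bilinear and $G(L/\ell)$-invariant. We may assume that $c$ is a regular cone spanned by part of a basis $v_1,\dots,v_{d-1}$, and that $\phi=v_1^*$. The class is in $\Per$ unless $v_1$ is a generator of the cone.

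So let $c=\cone(v_1)\times c'$, with $c'\in M(L')$ and $L'=\langle v_2,\dots,v_{d-1}\rangle$. The class depends only on the image of $c'$ in $M(L')_{G(L')}$, and by Step 1 it is in $\Per$ if $c'\in M^+(L')$. The level of $L'$ is at most the index of $\ell$, which is at most $e\le d-2$. By Lemma~\ref{lem:small}(2), the class is in $\Per$ unless all these numbers are equal. This proves (1).

If they are equal, Lemma~\ref{lem:small}(3) proves (2), except that for $e=2$ we must still treat a cone with parities $(1,0,1)$. Subdivide it at the even vector $v_1+v_3$, and expand $v_1^*$ in the dual basis for each piece. In all resulting terms but one the distinguished generator is even, so they are multiples of $\sigma_\ell$ in $I$. The last term has $L'=\langle v_2,v_1+v_3\rangle$ of level one, so it is in $\Per$.
\end{proof}

\subsection{Moving a shear along an edge}
We show that the classes $\sigma_\ell$ do not occur if they can be carried to a forbidden point of denominator at most two.

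\begin{lemma}\label{lem:shear}
Let $\xi=\sum\gamma_i\otimes f_i$ with $f_i\in\cA_N$ have boundary in $\cC_F$. Let $x$ have denominator $n\in F$, with $d,e,n$ as in Proposition~\ref{prop:lines}(2), and let $\xi_n$ come from $H_1(\Gamma_x,T)$. Suppose that every line of index $e$ through $x$ contains a forbidden point $p$ with $\den(p)\le2$ such that the segment $(p,x]$ misses $\frac1N\Z^d$. Then $\xi_n\in\Per$.
\end{lemma}

\begin{proof}
A \emph{flag} $\Phi=(y,a,\Pi)$ consists of a rational point $y$, a primitive vector $a\in\Z^d$, and a plane $\Pi\supset y+\R a$ of index $e$. Fix a vector $b_\Phi$, depending only on $a$ and $\Pi$, that completes $a$ to a basis of the integer directions of $\Pi$. The lattice transversal to $\Pi$ has rank and level $e$. Let $\theta$ be the map to the cokernel in Lemma~\ref{lem:small}(3) for this lattice.

For $f\in\cC$ and small $\varepsilon>0$, the germs $f_\pm$ of $f$ at $y+\varepsilon a\pm\varepsilon^2b_\Phi$ are invariant along $\Pi$. Put
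\[
\rho(f,\Phi)=\theta(f_+)-\theta(f_-).
\]
This vanishes if the germ of $f$ at $y+\varepsilon a$ is invariant along a line not parallel to $a$. For a simplex it therefore vanishes unless $y+\varepsilon a$ lies inside an edge parallel to $a$. It also vanishes unless $\Pi$ is spanned by a $2$-face.

For $\gamma\in\Gamma$, acting on directions by its linear part, write $\gamma b_\Phi=\epsilon\, b_{\gamma\Phi}+s\,\gamma a$ with $\epsilon=\epsilon(\gamma,\Phi)=\pm1$ and $s=s(\gamma,\Phi)\in\Z$. Then
\[
\rho(\gamma f,\gamma\Phi)=\epsilon(\gamma,\Phi)\rho(f,\Phi),\qquad
s(\gamma\gamma',\Phi)=\epsilon(\gamma',\Phi)s(\gamma,\gamma'\Phi)+s(\gamma',\Phi).
\]
Define $\omega_{y,a}(\gamma\otimes f)=\sum_\Phi\rho(f,\Phi)\,s(\gamma,\Phi)$, summing over the flags whose first two entries lie in the $\Gamma$-orbit of $(y,a)$. By the two rules above, $\omega_{y,a}$ induces a homomorphism on $H_1(\Gamma_y,M(L_y))$.

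This homomorphism kills each generator $[\gamma,c]$ of $\Per$. Indeed, $\gamma$ permutes the finitely many flags with $\rho(c,\Phi)\ne0$, and a cycle of length $k$ contributes $\rho(c,\Phi)s(\gamma^k,\Phi)$. Since $\theta(c_+)\ne\theta(c_-)$, the map $\gamma^k$ preserves the two sides of the line in $\Pi$, so it acts on $\Pi$ as a shear. But $\Pi$ lies in the span of the support of $c$, so this shear has finite order and is trivial.

Write $\xi_n=\sum m_\ell\sigma_\ell$ modulo $\Per$, with $m_\ell\in\Z$ if $e=1$ and $m_\ell\in\Z/2$ if $e=2$. Let $a$ be a direction of $\ell$. As $n/e\ge3$, no element of $\Gamma_x$ reverses $\ell$. So the only contribution to $\omega_{x,a}(\xi)$ comes from $\sigma_\ell$ and the plane spanned by $\ell$ and $v_1$. There $\rho=\pm1$ and $s=\pm1$. Hence $\omega_{x,a}(\xi)=\pm m_\ell$.

Choose $a$ to point from $p$ to $x$. Sliding along $a$ is an equivariant bijection between the orbits of $(p,a)$ and $(x,a)$. It does not change $s$. Nor does it change $\rho$ for an $N$-integral simplex, because no vertex is passed. So $\omega_{x,a}(\xi)=\omega_{p,a}(\xi)$. The right-hand side is zero, because $p$ is forbidden and $\xi_{\den(p)}\in\Per$ by Lemma~\ref{lem:small}(1).
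\end{proof}

\section{Separating Ehrhart-equivalent polytopes}\label{sec:examples}

The three examples in this section prove Theorem~\ref{thm:sharp}. Their invariants are sums over facets, in the manner of Hadwiger's invariants for translations.

For $f\in\cC$ and a cooriented hyperplane $H$, let $\partial_Hf$ be $f|_H$ minus the limit of $f$ from the positive side. This is well defined up to sets of dimension less than $d-1$. Let $\nu$ be an invariant homomorphism on $\cC(\R^{d-1})$ that is \emph{simple}, meaning that it vanishes on such sets. Summing $\nu(\partial_Hf)$, computed in charts, over a $\Gamma$-invariant family of cooriented hyperplanes gives an invariant homomorphism on $\cC(\R^d)$. Its value on a $d$-polytope is the sum of $\nu$ over those facets, cooriented outwards, that belong to the family.

For instance, take for $\nu$ the volume, and take the hyperplanes $\phi=t$ with positive side $\phi>t$, where $\phi$ is a primitive integer functional and $t\in c+\Z$. Call the result $V_c$. Note that $V_c-V_{-c}$ is itself simple.

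\begin{example}[$N=5$ or $N\ge7$]\label{ex:box}
There is an $a\not\equiv\pm1\pmod N$ prime to $N$. The boxes $[\frac1N,1+\frac1N]\times[0,1]^{d-1}$ and $[\frac aN,1+\frac aN]\times[0,1]^{d-1}$ are Ehrhart-equivalent. But $V_{1/N}$ is positive on the first and zero on the second.
\end{example}

\begin{example}[$N=6$]
Each corner of the hexagon with vertices $\pm(3,0)$, $\pm(0,3)$, $\pm(3,3)$ is equivalent to the positive quadrant. An \emph{$(a,b)$-cut} removes from a corner the set $\{x,y\ge0,\ ax+by<1\}$. This set has Ehrhart series $ty_1y_ay_b$, where $y_a=1/(1-t^a)$. Make the cuts
\[
(2,2),(2,3),(1,6),(3,6),(3,6)\qquad\text{or}\qquad(1,3),(3,3),(2,6),(2,6),(2,6)
\]
at five different corners. The two polygons are Ehrhart-equivalent because
\[
y_2^2+y_2y_3+y_1y_6+2y_3y_6=y_1y_3+y_3^2+3y_2y_6 .
\]
So are their products with $[0,1]^{d-2}$. An $(a,b)$-cut creates a facet of index $\gcd(a,b)$. Sum $V_{1/3}-V_{-1/3}$ over the facets of index two. The first polytope has one such facet, which is a lattice polytope in its chart and gives zero. The second has three. Each is $[0,\frac13]\times[0,2]^{d-2}$ in a chart, and gives a positive number.
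\end{example}

For the bipyramids we need a planar invariant that is defined only away from denominator three. It is modelled on Dedekind sums and on Manin's relations for modular symbols~\cite{Manin}.

\begin{lemma}\label{lem:mu}
There is a simple invariant homomorphism $\nu\colon\cC_{\{3\}}(\R^2)\to\Q$ with values $\frac78$ and $-\frac18$ on the empty $4$-integral triangles of weights $(2,2,1)$ and $(3,1,1)$.
\end{lemma}

\begin{proof}
For coprime positive integers $a,b$ put $\kappa(a,b)=1$ if the subtractive Euclidean algorithm started at $\{a,b\}$ visits $\{2,3\}$, and $\kappa(a,b)=0$ otherwise. If $\gcd(a,b)=m>1$ put $\kappa(a,b)=g_m$, a constant to be chosen. For $n\ne3$ and $n+b\ge4$, the number $\kappa(n,b)$ depends only on $\pm b$ modulo $n$. Call it $\kappa_n(b)$.

Let $X_n$ be the set of pairs $(b,c)$ that generate $\Z/n$. Put $g_3=0$, and define the other $g_n$ recursively by $\sum_{(b,c)\in X_n}\kappa_n(b)=0$. This gives $g_2=-2$, $g_4=2$, $g_5=-\frac52$ and $g_7=-\frac73$.

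We claim that for $n\ne3$ there is a symmetric function $\psi_n\colon X_n\to\Q$, odd in each argument, with
\begin{equation}\label{eq:manin}
\psi_n(b,b+c)+\psi_n(b+c,c)-\psi_n(b,c)=\kappa_n(b)+\kappa_n(c)+\kappa_n(b+c).
\end{equation}
The maps $S(b,c)=(-c,b)$ and $U(b,c)=(c,-b-c)$ generate $\SL_2(\Z)$, which is transitive on $X_n/{\pm1}$. Consider on this set the functions $\psi+\psi U+\psi U^2$ with $\psi S=-\psi$. A $U$-invariant function orthogonal to all of them is $S$-invariant, hence constant. The right-hand side of~\eqref{eq:manin} is $U$-invariant with sum zero, so its negative has the form $\psi+\psi U+\psi U^2$. Averaging $\psi$ over the exchange of its arguments proves the claim.

Consider a regular triangle of type $(a,b,c)$ that has no point of denominator three. Assign to its interior the value
\[
\nu(a,b,c)=\sum_{\text{cyclic}}\left(\frac{\psi_a(b,c)}a-\frac{c\,\kappa(a,b)}{ab}\right),
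\]
and assign zero to segments and points. By Lemma~\ref{lem:stars} this defines a homomorphism if $\nu(a,n,c)+\nu(n,b,c)-\nu(a,b,c)=0$ for $n=a+b$. In this expression the terms with $\psi_a$ and $\psi_b$ cancel by periodicity, and those with $\psi_n$ by oddness. The edges $(a,n)$, $(n,b)$, $(a,b)$ have the same $\kappa$ since $n\neq3$, and their terms cancel since $\frac1{an}+\frac1{nb}=\frac1{ab}$. The three edges at $c$ contribute $-(\kappa_c(a)+\kappa_c(b)+\kappa_c(n))/c$. By~\eqref{eq:manin} this cancels the terms with $\psi_c$.

Oddness gives $\psi_n(b,c)=0$ if $2c=0$. So for a unit $b$, equation~\eqref{eq:manin} yields
\[
\psi_n(b,b)=2\kappa_n(b)+g_n,\qquad 2\psi_n(b,2b)=\psi_n(b,b)+2\kappa_n(b)+\kappa_n(2b).
\]
Thus $\psi_5(1,1)=-\frac52$, $\psi_5(1,2)=-\frac34$, $\psi_7(3,3)=-\frac73$ and $\psi_7(3,6)=-\frac76$. Also $\psi_6(1,2)=2$ by~\eqref{eq:manin}. We obtain
\[
\begin{array}{c|ccccc}
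\text{type}&(2,4,5)&(4,4,5)&(4,5,6)&(4,6,7)&(4,4,7)\\\hline
\nu&1&-9/8&5/4&5/12&-29/24
\end{array}
\]
The triangle $\frac14\conv\{(2,0),(2,1),(3,1)\}$ has weight $(2,2,1)$. The point $(\frac35,\frac15)$ divides it into two regular triangles of type $(2,4,5)$ and one of type $(4,4,5)$, so its value is $\frac78$. The triangle $\frac14\conv\{(1,0),(1,1),(2,1)\}$ has weight $(3,1,1)$. The points $(\frac2k,\frac1k)$, $k=5,6,7$, divide it into two regular triangles of each of the types $(4,4,5)$, $(4,5,6)$, $(4,6,7)$ and one of type $(4,4,7)$. Its value is $-\frac18$.
\end{proof}

\begin{example}[$d=3$, $N=4$]
Number the vertices in~\eqref{eq:bipyramids} from $0$ to $4$. Vertex $0$ has denominator two, and the others have denominator four. The polytope $P$ is triangulated by $0123$ and $0124$, whose box points have heights $0,5$ and $0,5,6,7,7,8$. The polytope $P'$ is triangulated by $0124$, $0134$ and $0234$, with heights $0,5$ and $0,7$ and $0,5,6,7$. All faces shared by two tetrahedra are regular. By inclusion--exclusion both Ehrhart series equal
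\[
\frac{1+t^4+2t^5+t^6+2t^7+t^8}{(1-t^2)(1-t^4)^3}.
\]
In particular $3\in F$. Summing the invariant of Lemma~\ref{lem:mu} over the planes of index one gives an invariant homomorphism on $\cC_{\{3\}}(\R^3)$.

The facets of $P$ lie on the planes
\[
y=0,\quad 3x+z=2,\quad x=\tfrac12,\quad 3y+z=\tfrac12,\quad x+y+z=\tfrac54,\quad 3x+3y+z=\tfrac{11}4,
\]
and those of $P'$ on
\[
z=0,\quad 2y+2z-x=1,\quad x=\tfrac12,\quad y=\tfrac12,\quad x+y-2z=\tfrac54,\quad x-2y+z=-\tfrac14 .
\]
In each list exactly the first two have index one. These facets have weights $(2,2,1)$ and $(2,2,1)$ for $P$, but $(2,2,1)$ and $(3,1,1)$ for $P'$. The invariant takes the values $\frac74$ and $\frac34$. So $P+Z\not\sim P'+Z$ whenever $\one_Z\in\cC_{\{3\}}$, and in particular $P\not\sim P'$. Yet $P+Z\sim P'+Z$ for some $Z$, by Proposition~\ref{prop:stable}.
\end{example}

\section{Assembling the proof}\label{sec:proof}

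\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $k$, the Ehrhart function is non-zero exactly if the index of the affine hull divides $k$. So the affine hulls of $P$ and $P'$ have the same index, which is at most four. By Lemma~\ref{lem:orbits} they are equivalent, and every unimodular map of a chart extends to $\R^m$. Passing to a chart, we may assume $m=d$. This settles $d=0$.

An interval $[a,b]$ has Ehrhart function $k(b-a)+1-\{kb\}-\{-ka\}$, where braces denote fractional parts. The functions $k\mapsto\{kt\}$ for $t\in\{\frac12,\frac13,\frac23,\frac14,\frac34\}$ are linearly independent. So the Ehrhart function determines $b-a$ and the unordered pair $b,-a$ modulo $\Z$. These data determine the interval up to $\Gamma$.

Let $d\ge2$. Choose $N,N'\in\{2,3,4\}$, equal or coprime and at most $3$ if $d=3$, such that $P$ is $N$-integral and $P'$ is $N'$-integral. We claim that $\one_P\equiv\one_{P'}$ in $\cA_N+\cA_{N'}$. For $N=N'$ this is Proposition~\ref{prop:stable}. Otherwise the common Ehrhart function has period one, so it is an integer combination of the polynomials $\binom{k-1}j$, $0\le j\le d$. It is thus the Ehrhart function of a combination $f$ of relatively open unimodular lattice simplices. Apply Proposition~\ref{prop:stable} to $\one_P-f$ and to $\one_{P'}-f$.

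Hence $\one_P-\one_{P'}$ is the boundary of a chain $\xi$ with coefficients in $\cA_N+\cA_{N'}$. By~\eqref{eq:criterion} and Proposition~\ref{prop:cancel}, it suffices to show $\xi_n\in\Per$ for all $n\in F$. For $n\le2$ this is Lemma~\ref{lem:small}(1). Together with Propositions~\ref{prop:polygons} and~\ref{prop:cancel}, this settles $d=2$.

Let $d\ge3$, and let $x$ be a point of denominator $n\in F$ with $n\ge3$. Put $e=2$ if $n$ is even and $4\in\{N,N'\}$, and $e=1$ otherwise. If $x$ lies in the relative interior of an $N$-integral simplex, the index of its affine hull divides $\gcd(n,N)$. This in turn divides $e$, by Lemma~\ref{lem:missing}(1). The same holds for $N'$. So the germs at $x$ of functions in $\cA_N+\cA_{N'}$ lie in the group $T$ of Proposition~\ref{prop:lines}, and $\xi_n$ comes from $H_1(\Gamma_x,T)$. If $d\ge e+3$ we are done. Two cases remain.

\emph{The case $d=3$.} Here $e=1$. By Lemma~\ref{lem:missing}(2), $N=N'=3$ and $n\in\{4,5,7,8,10\}$. On a line of index one through $x$ choose a chart in which $x$ lies in $(0,\frac13)$ or in $(\frac13,\frac12)$. Put $p=0$ or $p=\frac12$ accordingly. Suppose that $p$ is not forbidden. Then $P$ contains a segment with endpoints of denominators $\den(p)$ and $3$. Its line has index one, so the segment contains a copy of the interval between $p$ and $\frac13$, and hence a point of denominator $n$. This is impossible. So $p$ is forbidden, and Lemma~\ref{lem:shear} applies.

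\emph{The case $d=4$, $e=2$.} By Lemma~\ref{lem:missing}(3), $n\in\{6,10\}$ and $2,6\in F$. Hence $N=N'=4$, by Lemma~\ref{lem:missing}(1). If $10\in F$, then $P$ and $P'$ are even $\Gamma$-equivalent. Otherwise $n=6$. On a line of index two through $x$ choose a chart with $x=\frac13$. The points of $\frac14\Z^4$ on it become $\frac12\Z$, and $p=0$ has denominator two in $\R^4$. Again Lemma~\ref{lem:shear} applies.
\end{proof}

\begin{remark}
The proof also covers $(d,N)=(3,4)$ whenever $F\subset\{1,2\}$, for example when the polytopes contain two lattice points.
\end{remark}

\begin{remark}\label{rem:intervals}
For $d=1$ the Main Question has the answer $N\in\{1,2,3,4,6\}$. The five functions $k\mapsto\{kj/6\}$, $1\le j\le5$, are linearly independent, so the argument for intervals works for $N=6$ as well. Example~\ref{ex:box} excludes all other $N\ge5$.
\end{remark}

\end{document}
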